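\documentclass[aps,preprint,pre]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rRe}{\mathrm{Re}\,}
\newcommand{\rIm}{\mathrm{Im}\,}

\begin{document}

\title{On nonlocal Ginzburg-Landau reduction at arbitrary coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-diffusive oscillators which communicate through a diffusive chemical are known to reduce formally to a nonlocal complex Ginzburg-Landau equation when the coupling constant $k$ is as small as the Hopf bifurcation parameter $\mu$. It is shown that the smallness of $k$ can be dispensed with. If the chemical stabilizes all finite wavelengths, a nonlocal equation governs the onset of oscillation however large $k$ is, so that this onset has codimension one. The equation contains two nonlocal cubic terms, which are given explicitly. Its validity is proved in the supremum norm over times of order $1/\mu$, for all initial data of size $\mu^{1/2}$, and uniformly as $k$ ranges from zero to order one. The weak-coupling equation is thereby justified, and is shown to fail generically at fixed $k$. At fixed $k$ the unstable wavelengths shrink like $\mu^{1/2}$, and the linear coupling becomes an inverse Laplacian. The plane waves on this scale are constructed in the original system, and each of them is proved to be linearly unstable.
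\end{abstract}

\maketitle

\section{introduction}

Close to a Hopf bifurcation, a field of diffusively coupled oscillators obeys the complex Ginzburg-Landau (CGL) equation \cite{Kura84}, and this reduction has been justified with error estimates \cite{Schn98}. A different situation arises when the oscillators do not diffuse and interact only through a further chemical that does \cite{Kura95}. For such systems Tanaka and Kuramoto \cite{TK} obtained a CGL equation with nonlocal linear coupling. This equation and its electrochemical counterpart \cite{GK} underlie much work on chimera states and chemical turbulence \cite{KB,Tanaka}. Their derivation is formal, and it requires the coupling constant $k$ to vanish with the bifurcation parameter, $k=O(\mu)$. For $k$ of ordinary size they expected the local CGL equation to return.

The closest rigorous result known to us is due to Jaramillo \cite{Jara}, who reduced planar media with nonlocal diffusion to a nonlocal normal form for rigidly rotating solutions of long wavelength. Kuehn and Throm \cite{KT} justified the ordinary Ginzburg-Landau equation for a Swift-Hohenberg model with nonlocal nonlinearities. In both works the amplitude varies slowly in space, and neither treats the initial value problem for the systems of Ref.~\cite{TK}. It is also known that an instability of the non-diffusive components of a system is inherited by arbitrarily short waves \cite{Klika,Munnich}, and that regular stationary patterns of such systems are often unstable \cite{Cygan}. We know of no weakly nonlinear theory for the oscillatory version of this instability.

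The aim of the present paper is to prove the nonlocal reduction and to remove the assumption of weak coupling. The starting point is that a wave of wavenumber $q$ feels the coupling only through the ratio $k/(1+Dq^2)$, where $D$ is the diffusion constant. If the coupling is stabilizing, the waves which survive near the bifurcation are those for which this ratio is small. The system thus makes its own linear coupling weak. Products of two short waves, however, contain long waves, and to these the chemical responds with full strength. This response adds nonlocal cubic terms to the reduced equation.

Section II describes the class of systems and derives the reduced equation. Section III proves its validity, with no assumption on the smoothness or length scales of the data, and finds its limiting form at fixed $k$. Section IV deals with the stability of plane waves. The last section gives a summary and states what is left open.

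\section{a class of reaction-diffusion systems and their reduction at arbitrary coupling}

We consider the model of Refs.~\cite{Kura95,TK},
\begin{eqnarray}
\partial_t X&=&f(X)+k\,g(S),\label{X}\\
\tau\partial_t S&=&-S+D\nabla^2S+h(X),\label{S}
\end{eqnarray}
for $X(r,t)\in\mathbb{R}^n$, $S(r,t)\in\mathbb{R}$ and $r\in\mathbb{R}^d$, with fixed $\tau,D>0$. The functions $f,g,h$ are smooth and vanish at the origin, and $f$ depends smoothly on $\mu$. We write
\begin{eqnarray*}
f&=&(L+\mu L_1)X+MXX+NXXX+\cdots,\\
g&=&g_0S+\cdots,\qquad h=h_0X+h_2XX+\cdots,
\end{eqnarray*}
with symmetric multilinear $M,N,h_2$. The matrix $L$ has simple eigenvalues $\pm i\omega$, $\omega>0$, and its other eigenvalues have negative real parts. Let $U$ and $U^*$ be right and left eigenvectors for $i\omega$ with $U^*U=1$, and put
\[
\sigma=U^*L_1U,\qquad \eta=(U^*g_0)(h_0U),\qquad \theta=\omega\tau,\qquad H(\lambda)=h_0(\lambda-L)^{-1}g_0 .
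\]
We assume $\rRe\sigma>0$. Note that $\eta$ is the residue of $H$ at $i\omega$.

With $B=1-D\nabla^2$, the linearization at $\mu=0$ is $\cL=\cL(B)$, where
\begin{equation}
\cL(z)=\begin{pmatrix}L&kg_0\\ h_0/\tau&-z/\tau\end{pmatrix},\qquad
\det[\lambda-\cL(z)]=\frac{z+\tau\lambda-kH(\lambda)}{\tau}\det(\lambda-L).\label{det}
\end{equation}
A wave of wavenumber $q$ has $z=1+Dq^2$. When $|k/z|$ is small, $\cL(z)$ has an eigenvalue
\begin{equation}
\lambda_+(z)=i\omega+\frac{k\eta}{z+i\theta}+O(|k/z|^2),\label{lam}
\end{equation}
as will be verified in Section III.

Let $\ep$ be small, $|\mu|\le\ep^2$, and let $k_1$ be any positive constant. A matrix is called stable if all its eigenvalues have negative real parts. We treat three cases.
\begin{itemize}
\item[(a)] $|k|\le k_1\ep^2$.
\item[(b)] $0<k\le k_1$, where $\rRe\eta<0$, $\rRe[\eta/(1+i\theta)]<0$, and $\cL(z)$ is stable for all $z\ge1$ and all such $k$.
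\item[(c)] $k>0$ is fixed, $\rRe\eta<0$, and $\cL(z)$ is stable for all $z\ge1$.
\end{itemize}
Case (a) is the regime of Ref.~\cite{TK}. Case (b) connects it with coupling of order one. Case (c) is the generic way in which the Hopf bifurcation of $f$ can be the first instability of the medium, the sign of $k$ being absorbed in $g$. Indeed, if $\rRe\eta>0$, then by Eq.~(\ref{lam}) some finite wavenumber is already unstable at $\mu=0$. The conditions in (c) persist under small changes of the model once $\mu$ is retuned. This follows from Eq.~(\ref{lam}) for large $z$ and from continuity for bounded $z$. Thus (c) describes a bifurcation of codimension one. Long waves are damped there at a rate of order one, so the ordinary CGL equation does not describe it. It is a short-wavelength bifurcation in the sense of Ref.~\cite{Heagy}, occurring here for the steady state.

We now derive the reduced equation. For a complex field $W$ put $Z(W)=WU+\bar W\bar U$. The oscillation $X=Z(W)$, $W\propto e^{i\omega t}$, produces a quadratic forcing $Q(X)=(MXX,\,h_2XX/\tau)$ at the frequencies $0$ and $\pm2\omega$. Define
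\begin{eqnarray*}
V_0&=&-2L^{-1}MU\bar U,\qquad V_2=(2i\omega-L)^{-1}MUU,\\
s_0&=&2h_2U\bar U+h_0V_0,\qquad s_2=h_2UU+h_0V_2,\\
b_\nu&=&1+i\nu\theta-kH(i\nu\omega)\qquad(\nu=0,2).
\end{eqnarray*}
Solving the linear equations at these frequencies gives the responses
\begin{equation}
\begin{array}{ll}
S_0=s_0(b_0-D\nabla^2)^{-1}|W|^2,\quad& X_0=V_0|W|^2-kL^{-1}g_0S_0,\\
S_2=s_2(b_2-D\nabla^2)^{-1}W^2,& X_2=V_2W^2+k(2i\omega-L)^{-1}g_0S_2 .
\end{array}\label{resp}
\end{equation}
By Eq.~(\ref{det}), $b_\nu\in(-\infty,0]$ would make $i\nu\omega$ an eigenvalue of some $\cL(z)$ with $z\ge1$. This is excluded in (b) and (c), and $b_\nu$ is close to $1+i\nu\theta$ for small $k$. Hence the inverses in Eq.~(\ref{resp}) are convolutions with integrable kernels, bounded uniformly in $k$. The total response
\[
\Phi(W)=(\Phi_X,\Phi_S)=(X_0+X_2+\bar X_2,\;S_0+S_2+\bar S_2)
\]
satisfies, with $\Phi'$ the real derivative,
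\begin{equation}
\Phi'(W)[i\omega W]-\cL\Phi(W)=Q(Z(W)).\label{hom}
\end{equation}

At the next order the force on the oscillators is $\mu L_1Z+2MZ\Phi_X+NZZZ$. We apply $U^*$ and keep the terms proportional to $e^{i\omega t}$. Adding the linear coupling of Eq.~(\ref{lam}) and writing $W=e^{i\omega t}A$, we arrive at
\begin{equation}
\partial_tA=\mu\sigma A+\Lambda A-\beta|A|^2A+A\,K_0\big(|A|^2\big)+\bar A\,K_2\big(A^2\big).\label{main}
\end{equation}
The operators and coefficients are
\begin{eqnarray}
\Lambda&=&k\eta\,(B+i\theta)^{-1},\qquad K_\nu=k\zeta_\nu\,(b_\nu-D\nabla^2)^{-1},\label{ops}\\
\zeta_0&=&-2s_0\,U^*MU(L^{-1}g_0),\qquad \zeta_2=2s_2\,U^*M\bar U\big((2i\omega-L)^{-1}g_0\big),\nonumber\\
\beta&=&-2U^*MUV_0-2U^*M\bar UV_2-3U^*NUU\bar U .\nonumber
\end{eqnarray}
In case (c) we take $\Lambda=k\eta B^{-1}$ instead. This has the same behavior at short wavelengths and damps the long waves whatever $\rIm\eta$ may be. Without $K_0$ and $K_2$, Eqs.~(\ref{main}) and (\ref{ops}) are the equation of Tanaka and Kuramoto. In one dimension the kernel of $K_\nu$ is
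\[
\frac{k\zeta_\nu}{2\sqrt{Db_\nu}}\exp\Big(-\sqrt{b_\nu/D}\,|r|\Big),
\]
so that the new couplings have ranges of their own, which depend on $k$.

As an example, take FitzHugh-Nagumo oscillators with a diffusive inhibitor, a version of the three-component model of Ref.~\cite{Schenk}:
\begin{equation}
\partial_tu_1=(\gamma+2\mu)u_1-u_2+\alpha u_1^2-u_1^3-kS,\qquad
\partial_tu_2=u_1-\gamma u_2,\label{FHN}
\end{equation}
with $h=u_1$ and $0<\gamma<1$. Here $\omega^2=1-\gamma^2$, $H=-(\lambda+\gamma)/(\lambda^2+\omega^2)$ and $\eta=-\frac12+i\gamma/(2\omega)$. The characteristic polynomial is
\[
\tau\lambda^3+z\lambda^2+(\tau\omega^2+k)\lambda+z\omega^2+k\gamma ,
\]
and for $k>0$ the Routh-Hurwitz condition reduces to $z>\tau\gamma$. Also $\rRe\eta+\theta\,\rIm\eta=(\tau\gamma-1)/2$. Hence (b) holds for \emph{every} $k_1$ if $\tau\gamma<1$. With $U=(1,\gamma-i\omega)$ and $\gamma'=\gamma/\omega^2$ one finds
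\begin{equation}
\rRe\beta=\tfrac32-\alpha^2\gamma',\qquad \zeta_0=4\eta\alpha^2\gamma'^2,\qquad \zeta_2=2\eta\alpha^2H(2i\omega)^2 .\label{FHNcoef}
\end{equation}
Both new terms are present whenever $\alpha\neq0$.

\section{validity of the reduced equation}

We write $\|\cdot\|$ for the norm of $L^\infty(\mathbb{R}^d)$ and for the associated operator norm. Solutions are understood in the usual integral sense. For $v=(v_X,v_S)$ put $|v|_k=\|v_X\|+|k|\,\|v_S\|$. Fix $T_0>0$. Positive constants $c,C$ may change from line to line. They are independent of $\ep$ and $\mu$, and in cases (a) and (b) of $k$. Let
\[
\rho(t)=e^{-ct}+\frac{|k|}{1+|k|t},\qquad \ell=1+\ln\Big(1+\frac{|k|}{\ep^2}\Big),\qquad\text{so that}\quad\int_0^{T_0/\ep^2}\rho\,dt\le C\ell .
\]
At fixed $k$ the critical eigenvalues are not separated from the damped ones by a gap. In place of exponential decay we shall use the following algebraic estimate.

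\medskip\noindent\textbf{Lemma.} \emph{In each of the cases (a)--(c), for small $\ep$, $0\le t\le T_0/\ep^2$ and real $v$,}
\begin{eqnarray}
&&\|e^{t\Lambda}\|\le C,\qquad\|\Lambda e^{t\Lambda}\|\le C\rho(t),\label{L1}\\
&&\big|e^{t\cL}v-\big(Z(e^{t(i\omega+\Lambda)}U^*v_X),0\big)\big|_k\le C\rho(t)\|v\| .\label{L2}
\end{eqnarray}

\noindent\emph{Proof.} Let $\Sigma=\{z:|\arg(z-1+\varphi)|\le\varphi\}$ with $0<\varphi\le1/4$. The heat semigroup on $L^\infty$ is bounded in every proper subsector of the right half plane, so $\|(z-B)^{-1}\|\le C/|z|$ on $\partial\Sigma$. If $m$ is holomorphic near $\Sigma$ and is $O(1/|z|)$, Cauchy's formula \cite{Haase} shows that the Fourier multiplier $m(B)$ satisfies
\begin{equation}
\|m(B)\|\le C\int_{\partial\Sigma}|m(z)|\,\frac{|dz|}{|z|}.\label{calc}
\end{equation}
Put $x=|k/z|$. Substituting $1/|z|$ as the variable of integration, we find that
\begin{equation}
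|m(z)|\le Cxe^{-cxt}\quad\text{implies}\quad\|m(B)\|\le\frac{C|k|}{1+|k|t}.\label{crit}
\end{equation}

In (b) and (c) the symbol of $\Lambda$ obeys $\rRe\Lambda(z)\le-cx$ for real $z\ge1$, and hence on $\Sigma$ if $\varphi$ is small. The second bound in Eq.~(\ref{L1}) then follows from Eq.~(\ref{crit}). For the first, note that
\[
\Big|e^{t\Lambda(z)}-\frac{z}{z+kt}\Big|\le C\min\Big(xt,\frac1{xt}\Big),\qquad\|B(B+kt)^{-1}\|\le2,
\]
and use Eq.~(\ref{calc}). In case (a) both bounds are immediate, since $\|t\Lambda\|\le C$.

For $t\le1$, Eq.~(\ref{L2}) holds because $\cL$ is a bounded perturbation of $\mathrm{diag}(0,-B/\tau)$. Let $t\ge1$. The pair $(X',kS')$, where $(X',S')=[\lambda-\cL(z)]^{-1}(X,S)$, equals
\begin{equation}
\big((\lambda-L)^{-1}X,\,0\big)+k\,\frac{\tau S+h_0(\lambda-L)^{-1}X}{z+\tau\lambda-kH(\lambda)}\,\big((\lambda-L)^{-1}g_0,\,1\big).\label{res}
\end{equation}
Choose $c_0<\min(\omega,1/(4\tau))$ such that the non-critical eigenvalues of $L$ have real parts below $-2c_0$. Let
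\[
\mathcal{O}=\{\rRe\lambda\ge-c_0\}\cup\{|\rIm\lambda|\ge r_0+|\rRe\lambda|\},
\]
with $r_0$ large. For $\lambda\in\mathcal{O}$ and $z\in\Sigma$ we have $|z+\tau\lambda|\ge c|z|$. Moreover $(\lambda-L)^{-1}$ is bounded on $\mathcal{O}$ outside the two discs $|\lambda\mp i\omega|<c_0/2$.

Suppose first that $x\le\delta$, with $\delta$ small. Outside the discs the second term of Eq.~(\ref{res}) is then $O(x)$. By Eq.~(\ref{det}) and Rouch\'e's theorem, $\cL(z)$ has one simple eigenvalue $\lambda_\pm$ in each disc and no other in $\mathcal{O}$. The equation
\[
(\lambda_+-i\omega)(z+\tau\lambda_+)=k\eta+O(|k||\lambda_+-i\omega|)
\]
gives first $\lambda_+-i\omega=O(x)$ and then Eq.~(\ref{lam}). Thus $\lambda_+-i\omega=\Lambda(z)+O(x^2)$. This is true in case (c) as well, because $k$ is fixed there. For small $\delta$ it follows that
\[
|e^{\lambda_+t}|\le Ce^{-cxt},\qquad|e^{\lambda_+t}-e^{(i\omega+\Lambda(z))t}|\le Cx^2te^{-cxt}\le Cxe^{-cxt/2},
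\]
and similarly for $\lambda_-$. In case (a) these bounds hold simply because $xt\le C$.

Now write $e^{t\cL(z)}$ as the integral of $e^{\lambda t}[\lambda-\cL(z)]^{-1}/(2\pi i)$ over $\partial\mathcal{O}$ and the two circles, and use Eq.~(\ref{res}). The upper circle contributes $e^{\lambda_+t}[(UU^*X,0)+O(x)]$, and the lower one the corresponding term with $\lambda_-$, $\bar U$, $\bar U^*$. The path $\partial\mathcal{O}$ contributes $(e^{tL}P_sX,0)+O(xe^{-c_0t})$, where $P_s$ projects on the stable subspace of $L$. Let $m(z)$ be the symbol of the difference in Eq.~(\ref{L2}), with its $S$ component multiplied by $k$ and with $(e^{tL}P_sX,0)$ subtracted. We have shown that $|m(z)|\le Cxe^{-cxt}$ for $x\le\delta$.

The region $x\ge\delta$ occurs only in (b) and (c). There $(k,z)$ ranges over a compact set on which $k$ is bounded away from zero. After decreasing $\varphi$, all the matrices $\cL(z)$ in this set are stable. Every term of $m$ is then $O(e^{-ct})$, and the same bound on $m$ holds. Equation~(\ref{crit}) and $\|e^{tL}P_s\|\le Ce^{-ct}$ complete the proof. $\square$

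\medskip
We can now state the main result.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (a), (b) or (c), and fix $C_0,T_0>0$. Let $\ep$ be sufficiently small, $|\mu|\le\ep^2$, and let the initial data be any bounded measurable functions with $\|X(0)\|+\|S(0)\|\le C_0\ep$. Suppose that the solution of Eq.~(\ref{main}) with $A(0)=U^*X(0)$ satisfies $\|A\|\le C_0\ep$ on $[0,t_0]$, where $t_0\le T_0/\ep^2$. Then the solution of Eqs.~(\ref{X}) and (\ref{S}) exists on $[0,t_0]$, and}
\begin{equation}
\|X(t)-Z(e^{i\omega t}A(t))\|\le C\,[\ep\rho(t)+\ep^2\ell].\label{err}
\end{equation}
\emph{In (a) and (b), both $C$ and the smallness required of $\ep$ are uniform in $k$. If $k>0$ and $T_1>0$ are fixed, then for $T_1/\ep^2\le t\le t_0$ also}
\begin{equation}
\|S(t)-\Phi_S(e^{i\omega t}A(t))\|\le C\ep^3\ell^2 .\label{errS}
\end{equation}

\noindent\emph{Proof.} Put $(X,S)=\ep v$. We work on an interval $[0,t_1]\subset[0,t_0]$ on which $\|v_X\|\le C_*$, with $C_*$ to be chosen at the end. The maximum principle for Eq.~(\ref{S}) gives $\|v_S\|\le C$ there. Constants $C$ may depend on $C_*$, while constants $C'$ do not.

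We first remove the quadratic terms. For small $\ep$ the equation
\[
U^*v_X=W+\ep\,U^*\Phi_X(W)
\]
has a unique solution $W=U^*v_X+O(\ep)$ by the contraction principle, and $W$ depends smoothly on $v_X$. Define $\tilde v$ and $w$ by
\[
\tilde v=v-\ep\Phi(W)=(Z(W),0)+w .
\]
Then $U^*w_X=0$. Taylor's formula gives
\begin{eqnarray*}
&&Q(v_X)-Q(Z)=\ep\,\big(2MZ\Phi_X,\;2h_2Z\Phi_X/\tau\big)+O(\|w_X\|+\ep^2),\\
&&\ep^{-1}k\,g(\ep v_S)-kg_0v_S=O(\ep|k|\,\|v_S\|^2)=O(\ep|w|_k+\ep^3).
\end{eqnarray*}
Let $J=\|\partial_tW-i\omega W\|$. Using Eq.~(\ref{hom}), we obtain $\partial_t\tilde v=\cL\tilde v+F$, with
\begin{eqnarray*}
F_X&=&\ep^2\mathcal{C}(W)+O(\ep|w|_k+\ep J+\ep^3),\qquad F_S=O(\ep|w|_k+\ep J+\ep^2),\\
\mathcal{C}(W)&=&\ep^{-2}\mu L_1Z+2MZ\Phi_X+NZZZ .
\end{eqnarray*}
Applying $U^*$ to the $X$ component yields $\partial_tW-i\omega W=k(U^*g_0)w_S+U^*F_X$. The term $\ep J$ can be absorbed on the left, so that
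\begin{equation}
J\le C(|w|_k+\ep^2),\qquad\|F\|\le C(\ep|w|_k+\ep^2),\qquad\|F_X-\ep^2\mathcal{C}\|\le C(\ep|w|_k+\ep^3).\label{F}
\end{equation}

Next we estimate $w$. We insert Eq.~(\ref{L2}) in Duhamel's formula for $\tilde v$. The leading term of Eq.~(\ref{L2}) is of the form $(Z(\cdot),0)$ and does not contribute to $w$. Hence
\begin{equation}
|w(t)|_k\le C'\rho(t)+C\int_0^t\rho(t-s)\big(\ep^2+\ep|w(s)|_k\big)\,ds .\label{w}
\end{equation}
For $I=\int_0^{t_1}|w|_k\,dt$ this gives $I\le C\ell(1+\ep I)$. Since $\ep\ell\to0$,
\begin{equation}
I\le C\ell,\qquad|w(t)|_k\le C'\rho(t)+C\ep\ell .\label{w2}
\end{equation}

We turn to the amplitude $A_1=e^{-i\omega t}W$. The same Duhamel formula, with Eqs.~(\ref{L1}), (\ref{F}) and (\ref{w2}), shows that
\[
A_1(t)=e^{t\Lambda}A_1(0)+\ep^2\int_0^te^{(t-s)\Lambda}e^{-i\omega s}U^*\mathcal{C}\big(e^{i\omega s}A_1(s)\big)\,ds
\]
up to an error of norm at most $C'\rho(t)+C\ep\ell$. Expand
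\[
U^*\mathcal{C}(e^{i\omega s}A_1)=\sum_{j=\pm1,\pm3}e^{ij\omega s}\mathcal{C}_j(A_1),
\]
where the $\mathcal{C}_j$ are polynomial maps on $L^\infty$ with uniformly bounded coefficients. By Eq.~(\ref{resp}),
\[
\mathcal{C}_1(A)=\ep^{-2}\mu\sigma A-\beta|A|^2A+AK_0(|A|^2)+\bar AK_2(A^2).
\]
Each term with $j\ne1$ is integrated by parts in $s$, and is thus bounded by
\[
C\ep^2\Big(1+\int_0^t\|\Lambda e^{s\Lambda}\|\,ds+\int_0^tJ\,ds\Big)\le C\ep^2\ell .
\]
Therefore $A_1$ satisfies the integral equation for $A/\ep$ up to $C'\rho+C\ep\ell$, and $A_1(0)-A(0)/\ep=O(\ep)$. The difference $E=\|A_1-A/\ep\|$ obeys
\[
E(t)\le C'\rho(t)+C\ep\ell+C\ep^2\int_0^tE\,ds .
\]
Gronwall's inequality gives $E\le C'\rho+C\ep\ell$. Together with Eq.~(\ref{w2}), this yields
\[
\|v_X-Z(e^{i\omega t}A/\ep)\|\le C'\rho(t)+C\ep\ell\qquad\text{on }[0,t_1].
\]
Choose $C_*>C_0(1+2|U|)+C'\sup\rho+1$. For small $\ep$ the bound $\|v_X\|\le C_*$ is then never attained. The solution therefore continues up to $t_0$, and Eq.~(\ref{err}) holds.

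Finally, insert Eq.~(\ref{w2}) once more in Eq.~(\ref{w}). Since $\int_0^t\rho(t-s)\rho(s)\,ds\le C\ell\rho(t/2)$, we get $|w|_k\le C[\rho(t/2)+\ep^2\ell^2]$. For $t\ge T_1/\ep^2$ one has $\rho(t/2)\le C\ep^2$. Equation~(\ref{errS}) now follows from $S=\ep^2\Phi_S(W)+\ep w_S$ and $E\le C\ep\ell$. $\square$

\medskip
The assumption on $A$ is not restrictive. By Eq.~(\ref{L1}) it holds, with a larger $C_0$, on an interval of length proportional to $\ep^{-2}$. Since the data are arbitrary, the theorem can be restarted at any time. Any solution which stays of size $O(\ep)$ is therefore followed piecewise by Eq.~(\ref{main}) for all time. Equation~(\ref{errS}) shows that at fixed $k$ the chemical is only $O(\ep^2)$, while the oscillators have amplitude $O(\ep)$. To leading order it contains the frequencies $0$ and $2\omega$, but not $\omega$.

Since $\|K_\nu\|\le C|k|$, Gronwall's inequality shows that for small $k$ the omission of the two new terms changes $A$ by $O(\ep|k|)$. Theorem 1 thus justifies the equation of Tanaka and Kuramoto in case (a), with error $O(\ep e^{-ct}+\ep^2)$. In case (b) it extends that equation from $k=O(\mu)$ to any $k$ that tends to zero.

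We now keep $k$ fixed, in case (b) or (c), and set $\mu=\ep^2$ and $\kappa=k\eta/D$, so that $\rRe\kappa<0$. To leading order the unstable wavenumbers are those with $q^2>|\rRe\kappa|/(\mu\,\rRe\sigma)$. This suggests the scaling $A=\ep a(r,y,T)$ with $y=r/\ep$ and $T=\ep^2t$. Let $a$ be periodic in $y$, and let $\langle\cdot\rangle$ denote the average over $y$. The limiting equation is
\begin{eqnarray}
\partial_Ta&=&\sigma a+\kappa(-\nabla_y^2)^{-1}a-\beta\big(|a|^2a-\langle|a|^2a\rangle\big)\nonumber\\
&&+\,a\,K_0\langle|a|^2\rangle+\bar a\,K_2\langle a^2\rangle,\qquad\qquad\langle a\rangle=0,\label{limit}
\end{eqnarray}
where $K_\nu$ acts on the variable $r$. It contains no small parameter. The term $\beta\langle|a|^2a\rangle$ has the form of the nonlinear global coupling used to model silicon electrodissolution \cite{SK}. Here it results from the strong damping of the mean.

To make this precise, write $a=\sum_m\int e^{i(\xi\cdot r+m\cdot y)}\hat a_m(d\xi)$, where $m$ runs over a lattice and the $\hat a_m$ are finite measures. Put
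\[
\|a\|_j=\sum_m\int(1+|\xi|)^j\,|\hat a_m|(d\xi),\qquad j=0,1.
\]
These are Banach algebra norms which dominate the supremum norm. Equation~(\ref{limit}) is an ordinary differential equation in either of them.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $a$ solve Eq.~(\ref{limit}) on $[0,T_0]$ with $\|a\|_1$ bounded. If $X(r,0)=\ep Z(a(r,r/\ep,0))$ and $\|S(0)\|=O(\ep)$, then}
\[
X(r,t)=\ep Z\big(e^{i\omega t}a(r,r/\ep,\ep^2t)\big)+O\big(\ep^2\ln(1/\ep)\big)
\]
\emph{uniformly in $r$ and in $1/\ep\le t\le T_0/\ep^2$.}

\medskip\noindent\emph{Proof.} Regard Eq.~(\ref{main}) for $A/\ep$ as an equation for functions of $(r,y,T)$, with $\nabla$ replaced by $\nabla_r+\ep^{-1}\nabla_y$. Its solutions, evaluated at $y=r/\ep$, solve the original equation. The symbols of $\Lambda$ and $K_\nu$ are now taken at the wavevector $\xi+m/\ep$. We denote them by $\Lambda_{m,\xi}$ and $K_{\nu,m,\xi}$. The linear evolution is a contraction in $\|\cdot\|_0$.

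For $m\ne0$ and $T\le T_0$,
\[
\big|e^{T\Lambda_{m,\xi}/\ep^2}-e^{T\kappa/|m|^2}\big|+|K_{\nu,m,\xi}|\le C\ep(1+|\xi|).
\]
For $\ep|\xi|\le|m|/2$ this follows by expanding the symbols. Otherwise $\ep|\xi|\ge c$, and it suffices that the left side is bounded. For $m=0$,
\[
\int_0^{T_0}\big|e^{T\Lambda_{0,\xi}/\ep^2}\big|\,dT\le C\min\{1,\ep^2(1+|\xi|)^2\}\le C\ep(1+|\xi|).
\]
The last two terms of Eq.~(\ref{limit}) have zero mean, and $\|a\|_1$ is bounded. Hence $a$ satisfies the integral form of the equation for $A/\ep$ up to $O(\ep)$ in $\|\cdot\|_0$. By Gronwall's inequality the exact solution exists on $[0,T_0]$ and is within $O(\ep)$ of $a$. It remains to apply Theorem 1, noting that $\rho(t)\le C\ep$ for $t\ge1/\ep$. $\square$

\medskip
It follows that the new terms cannot be omitted. The same proof shows that Eq.~(\ref{main}) without them converges to Eq.~(\ref{limit}) without them. If $\zeta_0\neq0$, the two limiting equations have different values of $\partial_Ta$ at $a=e^{im\cdot y}$. If $\zeta_0=0$ and $\zeta_2\ne0$, they differ at $a=\cos(m\cdot y)$. In both situations their solutions separate at small $T>0$. Thus, unless $\zeta_0=\zeta_2=0$, the weak-coupling equation makes an error at fixed $k$ which is of the same order as the amplitude itself.

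\section{eigenvalue spectrum about the plane waves}

We continue with fixed $k$ and $\mu=\ep^2$. Equation~(\ref{limit}) has no uniform oscillation. Its simplest solutions are the plane waves $a=Re^{i(py_1+\Omega T)}$, $p>0$, $R>0$, for which
\begin{equation}
i\Omega=\sigma+\frac{\kappa}{p^2}-\beta_kR^2,\qquad\beta_k=\beta-\frac{k\zeta_0}{b_0}.\label{disp}
\end{equation}
The direction of bifurcation is therefore decided by $\rRe\beta_k$ rather than $\rRe\beta$. For the example (\ref{FHN}), Eq.~(\ref{FHNcoef}) gives
\[
\rRe\beta_k=\frac32-\alpha^2\gamma'\,\frac{1-k\gamma'}{1+k\gamma'} .
\]
If $\alpha^2\gamma'>3/2$ and $k\gamma'\ge1$, the waves bifurcate supercritically, although the isolated oscillator and the weak-coupling equation both give a subcritical bifurcation.

Consider side bands of wavenumbers $(1\pm s)p$, with $s\ne0,\pm1,\pm2$. They do not change the averages in Eq.~(\ref{limit}) to first order. Their growth rates $\lambda$ are the eigenvalues of
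\begin{equation}
\begin{pmatrix}d_+-\beta R^2&-\beta R^2\\-\bar\beta R^2&\bar d_--\bar\beta R^2\end{pmatrix},\qquad
d_\pm=\frac{\kappa}{p^2}\Big[\frac1{(1\pm s)^2}-1\Big].\label{mat}
\end{equation}
For the inverse Laplacian the resonance condition $d_++d_-=0$ has the nontrivial solution $s=\sqrt3$, at which
\[
d_+=-d_-=\chi\equiv-\frac{\sqrt3\,\kappa}{2p^2},\qquad\rRe\chi>0 .
\]
The characteristic equation then becomes
\[
\big(\lambda-i\,\rIm\chi+R^2\rRe\beta\big)^2=(R^2\rRe\beta)^2+(\rRe\chi)^2-2iR^2\,\rIm\beta\;\rRe\chi .
\]
If a complex number $u$ has positive real part, then $\rRe\sqrt u\ge\sqrt{\rRe u}$. One eigenvalue therefore satisfies
\begin{equation}
\rRe\lambda\ge\lambda_*\equiv\sqrt{(R^2\rRe\beta)^2+(\rRe\chi)^2}-R^2\rRe\beta>0 ,\label{growth}
\end{equation}
whatever the coefficients may be. In the ordinary CGL equation, by contrast, a band of plane waves is stable for an open set of coefficients. We now show that this instability is a property of the original system.

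\medskip\noindent\textbf{Theorem 3.} \emph{Fix $k$ as in (b) or (c), and suppose $\rRe\beta_k\neq0$. Let $p>0$, $R>0$ and $\Omega\in\mathbb{R}$ satisfy Eq.~(\ref{disp}). For small $\ep$ and $\mu=\ep^2$, Eqs.~(\ref{X}) and (\ref{S}) have an exact traveling wave, $2\pi$-periodic in $\psi$, of the form}
\[
X=\ep Z(Re^{i\psi})+O(\ep^2),\qquad\psi=pr_1/\ep+[\omega+\ep^2\Omega+O(\ep^3)]\,t .
\]
\emph{In every dimension $d\ge1$, the linearization about this wave has a spatially bounded solution which grows exponentially at a rate of at least $\ep^2[\lambda_*-o(1)]$.}

\medskip\noindent\emph{Proof.} We use a Lyapunov-Schmidt reduction. Treat $R$ and $\Omega$ as unknowns, and put $(X,S)=\ep v(\psi)$ with $\psi=pr_1/\ep+(\omega+\ep^2\Omega)t$ and $v$ in the algebra $H^1$ of the circle. On the harmonic $e^{ij\psi}$ the linear part is
\[
ij(\omega+\ep^2\Omega)-\cL(z_j),\qquad z_j=1+Dj^2p^2/\ep^2 .
\]
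For $j\ne\pm1$ its inverse is $O(1/(1+|j|))$ uniformly in $\ep$. For $j=0$ this follows from the stability of $\cL(1)$, and for $|j|\ge2$ from Eq.~(\ref{res}). For $j=1$, $z_1$ is of order $\ep^{-2}$ and the $S$ component can be eliminated. This replaces $L$ by $L+\ep^2kg_0h_0/(Dp^2)+O(\ep^4)$, and changes the nonlinear terms by $O(\ep^3)$. Finally, $i\omega-L$ is invertible on the kernel of $U^*$.

Let $R$ be the $U$ component of the first harmonic of $v_X$, made real by a shift of $\psi$. All other components are then determined by the contraction principle, and
\[
v=(Z(Re^{i\psi}),0)+\ep\Phi(Re^{i\psi})+O(\ep^2).
\]
In the remaining scalar equation $K_2$ acts on the wavenumber $2p/\ep$, where it is $O(\ep^2)$. After division by $\ep^2R$, this equation is Eq.~(\ref{disp}) with an error that is $O(\ep)$ together with its derivatives in $(R,\Omega)$. The real Jacobian of Eq.~(\ref{disp}) is invertible because $R\,\rRe\beta_k\ne0$. The implicit function theorem gives the wave, with $R$ and $\Omega$ changed by $O(\ep)$.

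Now seek a solution $\exp(\ep^2\lambda t+i\sqrt3\,pr_1/\ep)\,\phi(\psi)$ of the linearized system, with $\lambda$ in a bounded set. The $j$th harmonic of $\phi$ has wavenumber $(j+\sqrt3)p/\ep$, whose modulus is at least $(2-\sqrt3)p/\ep$. Hence $\phi_S$ can be eliminated from every harmonic, and it is $O(\ep^2)\phi_X$. What remains is
\[
\big[\ep^2\lambda+(\omega+\ep^2\Omega)\partial_\psi-L-\ep^2L_1-\ep^2\Xi\big]\phi_X
=\big[2\ep M(Z+\ep\Phi_X)+3\ep^2NZZ+O(\ep^3)\big]\phi_X,
\]
where $\Xi$ multiplies the $j$th harmonic by $kg_0h_0/[Dp^2(j+\sqrt3)^2]$.

Write $\phi_X=\phi_+Ue^{i\psi}+\phi_-\bar Ue^{-i\psi}+\phi'$, where $\phi'$ has no component along these two modes. A Neumann series, holomorphic in $\lambda$, gives
\[
\phi'=\ep R\big[V_0(\phi_++\phi_-)+2V_2\phi_+e^{2i\psi}+2\bar V_2\phi_-e^{-2i\psi}\big]+O(\ep^2).
\]
The component along $Ue^{i\psi}$ then reads
\[
\lambda\phi_+=\Big[\sigma-i\Omega+\frac{\kappa}{(1+\sqrt3)^2p^2}-2\beta R^2+\frac{k\zeta_0}{b_0}R^2\Big]\phi_+-\beta R^2\phi_-+O(\ep).
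\]
The equation for $\phi_-$ has conjugate coefficients, with $\sqrt3-1$ in place of $\sqrt3+1$. By Eq.~(\ref{disp}), this pair is the eigenvalue problem for the matrix (\ref{mat}) at $s=\sqrt3$, with an $O(\ep)$ error holomorphic in $\lambda$. Rouch\'e's theorem gives a zero of its determinant near the eigenvalue in Eq.~(\ref{growth}). $\square$

\section{summary}

For non-diffusive oscillators coupled through a diffusive chemical, the nonlocal Ginzburg-Landau description does not need a second small parameter. When the chemical stabilizes all finite wavelengths, Eq.~(\ref{main}) describes every solution of size $\mu^{1/2}$ over times of order $1/\mu$, at any coupling strength. It reduces to the equation of Tanaka and Kuramoto as $k\to0$. At fixed $k$ its two nonlocal cubic terms are generically indispensable, and one of them can reverse the direction of bifurcation. The patterns then have wavelengths of order $\mu^{1/2}$ or less, the chemical is only of order $\mu$, and the plane waves of wavenumber $p/\mu^{1/2}$ are unstable at onset for each fixed $p$.

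Several questions are not settled here. We have not included the weak direct diffusion of $X$ which was considered formally in Ref.~\cite{TK}, and which would cut off the shortest waves. Destabilizing coupling is covered only for $k=O(\mu)$. We have also not proved that solutions of Eq.~(\ref{main}) stay of size $\mu^{1/2}$ for all time, nor determined the state that replaces the unstable plane waves.

\end{document}
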